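# Degeneracy laws and the most informative pattern length in filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A filter that marks the occurrences of a pattern in a binary ring of $n$ digits sends many inputs to the same output. The entropy of this degeneracy, called relevance, measures how informative the filter is. Enumerations at finite $n$ have indicated that the shortest nontrivial pattern has the greatest relevance, and that the cumulative distribution of the degeneracy $d$ falls off as $e^{-c\ln^\alpha d}$ with $\alpha\approx2.3$. We prove that both statements fail at large $n$ and find what replaces them. The most informative patterns have length $\frac12\log_2n+O(1)$. Their relevance lies between $1.4\sqrt n$ and $\pi\sqrt{2n/3}$, whereas that of any fixed pattern is $O(\ln^2n)$. For every fixed pattern other than $0$, $1$, $01$ and $10$, we obtain the asymptotics of the cumulative distribution, including its prefactor. We also show that random input data sets produce a true power-law tail, whose exponent is set by the size of the data set.

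## I. Introduction

A compressed description of a system assigns one label to many microscopic states. The number of states behind a label is its degeneracy. The entropy of the degeneracy, or relevance, has been proposed as a criterion for choosing among descriptions, and its maximization has been linked to power-law statistics [3,4]. It is therefore useful to know how both the relevance and the degeneracy distribution behave in a large system.

Baxter, da Costa, Dorogovtsev and Mendes [1] introduced a solvable model for these questions, a filter that records where a given pattern occurs in a binary ring. For the pattern $010$ they computed the degeneracy distribution up to $n=120$. They fitted its cumulative form by $e^{-c\ln^\alpha d}$ and extrapolated $\alpha\to2.3$. They observed that random data sets give distributions resembling power laws. Comparing patterns at $n=36$, they concluded that the shortest nontrivial pattern in a family is the most informative. Their later study [2] added further patterns and graphs and reached the same conclusion for rings.

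Here we treat the large $n$ limit rigorously. Our main result is that, for all sufficiently large $n$, the largest relevance among all patterns $w$, and the length $k_{\rm opt}$ of any pattern attaining it, satisfy

$$
1.4\sqrt n\le\max_wH[d]\le\pi\sqrt{2n/3},\qquad k_{\rm opt}=\tfrac12\log_2n+O(1).\tag{1}
$$

The same holds within the family $010,0110,01110,\dots$ emphasized in Refs. [1,2]. By contrast, the relevance of $010$ is only $(\ln n)^{2-o(1)}$. There is no conflict with the published tables, since $\frac12\log_236\approx2.6$. We also replace the fitted distribution by an asymptotic formula, Eq. (9), and determine the power law for random data sets, Eq. (12).

Several of our tools are classical. Recursions for preimage counts appear in work on cellular automata [5] and on pattern occurrences [6]. The passage from moments to a distribution follows the multifractal formalism [7] and the method of Bahadur and Ranga Rao [8]; see Ref. [9] for renewal processes. The law in Eq. (12) is the Karlin–Rouault law, which Khmaladze obtained for words with independent digits; Bertoin studied the related occupancy problem for cascades [10]. The connection between Zipf's law and the slope of an entropy curve is discussed in Refs. [3,11]. Comparison with independent Poisson counts is standard for combinatorial structures [12], and integer partitions have been used to bound the entropy of sample profiles [13].

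The relevance poses an additional, arithmetic difficulty. Degeneracies are products of terms of a linear recurrence, and different products may coincide. In Ref. [1] such coincidences were inspected in a finite range. Multiplicative dependence among a fixed number of terms is studied in Ref. [14], but we need a growing number of terms. We separate the products by means of the exponentially small corrections to the growth of the recurrence.

Section II sets up the problem. Sections III and IV give the distributions for complete and random data sets. Section V treats the relevance of a fixed pattern, and Sec. VI proves Eq. (1). Section VII states what remains open. The Appendices contain the supporting derivations.

## II. The filter and its prime degeneracies

Let $w$ be a binary pattern of length $k\le n$. An input is a ring of $n$ binary digits. Its output $y$ has a one, or mark, at each site where an occurrence of $w$ begins. The degeneracy $d(y)$ is the number of inputs giving $y$, and only outputs with $d(y)\ge1$ are counted.

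We write $M(n)$ for the number of outputs, $\mathcal N_{\rm cum}(d,n)$ for the number with degeneracy at least $d$, and $D(n)$ for the number of distinct degeneracies. Unless stated otherwise, probabilities and Shannon entropies $H[\cdot]$, in nats, refer to a uniformly random input. The resolution is $H[y]$ and the relevance is $H[d]$. The symbol $\cong$ means that the ratio tends to one. The letters $B$ and $c$ denote positive constants that may change from line to line.

A *gap* is the distance between successive marks. Let $u_g$ count the words of length $g+k$ that begin and end with $w$ and contain no other occurrence of it. For $010$ we have $u_1,u_2,\ldots=0,1,1,1,2,4,7,12,\ldots$, and for $g\ge2$ these are the prime degeneracies $\tilde d(g-1)$ of Ref. [1]. Since $w$ recurs almost surely in a random sequence, $\sum_gu_g2^{-g}=1$.

Suppose that an output has $m\ge1$ marks, and $\mu_g$ gaps of length $g$. Regard its inputs as periodic sequences. The words joining successive occurrences overlap in the prescribed copies of $w$ and can be chosen independently. Hence, as in Ref. [1],

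$$
d=\prod_gu_g^{\mu_g},\qquad \sum_g\mu_g=m,\qquad\sum_gg\mu_g=n.\tag{2}
$$

For the output $y=0$, which has no marks, we put all $\mu_g=0$.

We call a pattern *regular* if it is not $0$, $1$, $01$ or $10$. Appendix A shows that for a regular pattern $u_g>0$ for all large $g$, and that the positive terms can be written as

$$
u_g=Cz^ge^{\epsilon_g}.\tag{3}
$$

Here $C>0$, the number $z\in(1,2)$ is irrational, and $\epsilon_g\to0$ exponentially. For $010$, $z$ is the constant $z_d=1.75488\ldots$ of Ref. [1]. Equation (2) becomes

$$
\ln d=n\ln z+m\ln C+\sum_g\mu_g\epsilon_g.\tag{4}
$$

The mean-field theory of Ref. [1] drops the last sum, which leaves at most $n+1$ values of $d$. Any relevance beyond $\ln(n+1)$ is thus due to the corrections $\epsilon_g$.

We call a finite set $G$ of gap lengths *separated* if the subset sums of $(\epsilon_g)_{g\in G}$ are all different. This holds if $G$ can be ordered so that each $|\epsilon_g|$ exceeds the sum of the later ones.

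## III. Degeneracy distribution for complete input data sets

Fix a regular pattern. For real $q$, define $\psi(q)$ by

$$
\sum_{g:\,u_g>0}u_g^q\,e^{-g\psi(q)}=1.\tag{5}
$$

By Eq. (3), the sum decreases from infinity to zero as $\psi$ increases from $q\ln z$. The solution is therefore unique, and it is analytic in $q$. Let $\langle\cdot\rangle_q$ denote the average over $g$ with the terms of Eq. (5) as weights. Differentiation gives

$$
\psi'(q)=\frac{\langle\ln u_g\rangle_q}{\langle g\rangle_q},\qquad
\psi''(q)=\frac{\langle(\ln u_g-g\psi')^2\rangle_q}{\langle g\rangle_q}.\tag{6}
$$

We have $\psi''>0$, since otherwise $u_{g+1}/u_g$ would equal the irrational number $z$ for large $g$. The quantity $s(q)=\psi-q\psi'$ is the entropy of the weights divided by $\langle g\rangle_q$, so it too is positive.

Put $\xi_+=\sup_g(\ln u_g)/g\le\ln2$. The first return of $w$ in the word $ww$ shows that $u_g=1$ for some $g\le k$. Equation (5) then gives $0\le\psi\le\ln2$ for $q\le0$, and $q\xi_+\le\psi\le q\xi_++\ln2$ for $q\ge0$. Thus $\psi'$ maps the real line bijectively onto $(0,\xi_+)$.

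In Appendix B we prove that

$$
Z_n(q)\equiv\sum_{y\ne0}d(y)^q=e^{n\psi(q)}\bigl[1+O(e^{-cn})\bigr].\tag{7}
$$

In particular, the moment constants tabulated in Appendix B of Ref. [1] are the values of $e^{\psi(q)}$ at integer $q$. We also prove the local statement

$$
\sum_{y\ne0}f\bigl(\ln d(y)-n\psi'(q)\bigr)
=A_n(q)\left[\int f(t)e^{-qt}dt+o(1)\right],\qquad
A_n(q)=\frac{e^{ns(q)}}{\sqrt{2\pi n\psi''(q)}}.\tag{8}
$$

It holds for piecewise continuous $f$ with $|f(t)|e^{-qt}\le Be^{-c|t|}$. Both $q$ and $f$ may depend on $n$, provided that $q$ converges, $f$ converges uniformly on bounded intervals to such a function, and the bound is common to all $n$.

Since $A_n$ grows exponentially, the single output $y=0$ does not affect the counts. Take for $f$ the indicator of a half-line, and determine $q$ from $\ln d=n\psi'(q)$. We obtain

$$
\begin{aligned}
\mathcal N_{\rm cum}(d,n)&\cong\frac{e^{n\psi(q)}\,d^{-q}}{q\sqrt{2\pi n\psi''(q)}},&&q>0,\\[3pt]
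M(n)-\mathcal N_{\rm cum}(d,n)&\cong\frac{e^{n\psi(q)}\,d^{-q}}{|q|\sqrt{2\pi n\psi''(q)}},&&q<0,
\end{aligned}\tag{9}
$$

uniformly for $q$ in compact sets not containing zero. The two regimes meet at $\xi_0=\psi'(0)>0$. There the central limit theorem of Appendix B gives a lognormal crossover,

$$
\frac{\mathcal N_{\rm cum}(d,n)}{M(n)}\to\frac12\,\mathrm{erfc}\frac v{\sqrt2}
\quad\text{for}\quad\ln d=n\xi_0+v\sqrt{n\psi''(0)}.\tag{10}
$$

Let us compare this with the fitted form. The limit $\Sigma(\xi)=\lim n^{-1}\ln\mathcal N_{\rm cum}(e^{n\xi},n)$ equals $\psi(0)$ for $0\le\xi\le\xi_0$. On $(\xi_0,\xi_+)$ it equals $s(q)$, where $\xi=\psi'(q)$. On that interval it is analytic, with $\Sigma'=-q<0$.

Suppose that $\ln\mathcal N_{\rm cum}=a_n-c_n\ln^{\alpha_n}d+o(n)$ on some subinterval of $(\xi_0,\xi_+)$, with $\alpha_n\to\alpha\in(0,\infty)$. Taking differences at two points shows that $c_nn^{\alpha_n-1}$ converges, and then so does $a_n/n$. Thus $\Sigma=a-b\xi^\alpha$ on the subinterval, and by analyticity on all of $(\xi_0,\xi_+)$. But $\Sigma'\to0$ as $\xi\downarrow\xi_0>0$. This forces $b=0$, contradicting $\Sigma'<0$. *No limiting exponent $\alpha$ describes any interval of this tail, even up to factors $e^{o(n)}$.*

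For $010$, Appendix A gives $\xi_+=\ln z\approx0.562$. The sums in Eq. (6) can be evaluated by hand, using the exact $u_g$ for $g\le11$ and $Cz^g$ beyond. They give $\xi_0\approx0.109$ and $\psi'(1)\approx0.3413$. The plateau therefore occupies about a fifth of the range of $\ln d$.

## IV. Power laws for random input data sets

Now draw $N$ inputs independently and uniformly. Define $q$ through

$$
\ln N=n[\ln2-\psi'(q)],\tag{11}
$$

and suppose that $q$ has a finite positive limit as $n\to\infty$. Then $N$ grows exponentially. An output with $t=\ln d(y)-n\psi'(q)$ has probability $e^t/N$, so it appears exactly $j$ times with probability

$$
f(t)=\binom Nj\left(\frac{e^t}N\right)^j\left(1-\frac{e^t}N\right)^{N-j}.
$$

Set $f=0$ for $e^t>N$. This function tends to $e^{jt-e^t}/j!$ uniformly on bounded intervals, and it is at most $e^{jt-e^t/2}$ when $N\ge2j$. Equation (8) therefore applies to every fixed $j$ greater than the limit of $q$. The expected number of outputs seen $j$ times is

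$$
\langle\mathcal N\rangle(j)\cong A_n(q)\,\frac{\Gamma(j-q)}{j!}.\tag{12}
$$

For large $j$, $\Gamma(j-q)/j!\cong j^{-1-q}$. The limiting distribution thus has a power-law tail, and its exponent $1+q$ decreases continuously as $(\ln N)/n$ grows. For $010$ this regime is approximately $0.131<(\ln N)/n<0.584$.

The point $q=1$ has a simple meaning. We have $\psi(1)=\ln2$, so Eq. (7) shows that $y=0$ has exponentially small probability. Since Eq. (7) holds in a complex neighborhood of $q=1$, we may differentiate it to get

$$
H[y]=n\ln2-\mathbb E\ln d=n[\ln2-\psi'(1)]+o(1).
$$

Zipf's law, $j^{-2}$, therefore occurs when $\ln N=H[y]+o(n)$. As a check, for $010$ and $n=36$ the leading term gives $H[y]\approx12.67$, while the value tabulated in Ref. [1] is $12.66744$.

## V. Relevance of a fixed filter

We first collect bounds valid for every pattern with $k\le n/2$. Put

$$
\tau=n2^{-k},\qquad t_g=\tau u_g2^{-g}.\tag{13}
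$$

Then $\mathbb Em=\tau=\sum_gt_g$, and $\mathbb E\mu_g=t_g$ for $g\le n/2$. At most one gap exceeds $n/2$. Once we know whether $m=0$, the other gaps determine it. Consequently

$$
H[d]\le\ln2+\sum_{g\le n/2}H[\mu_g].\tag{14}
$$

A nonnegative integer variable of mean $t$ has entropy at most

$$
\gamma(t)=(1+t)\ln(1+t)-t\ln t,\tag{15}
$$

and one of variance $\sigma^2$ has entropy at most $\frac12\ln[2\pi e(\sigma^2+1/12)]$ [15].

For lower bounds we compare the law $P$ of $\mu=(\mu_g)$ with the law $\nu$ of independent Poisson variables of means $t_g$. Denote their marginals by $P_g$ and $\nu_g$. Their relative entropy satisfies

$$
\mathrm{KL}(P\|\nu)=\sum_g\mathrm{KL}(P_g\|\nu_g)+\Bigl(\sum_gH[\mu_g]-H[\mu]\Bigr)\le\Delta,
\qquad\Delta=\tfrac32\ln n+4.\tag{16}
$$

The equality holds because $\nu$ is a product, and the inequality is proved in Appendix C. Both contributions are nonnegative, so each is at most $\Delta$.

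We now show that, for every fixed regular pattern and large $n$,

$$
c\,\frac{\ln^2n}{\ln\ln n}\le H[d]\le\frac{[1+o(1)]\ln^2n}{4\ln(2/z)},
\qquad c\sqrt n\le\ln D(n)\le\pi\sqrt{2n/3}.\tag{17}
$$

(i) *Upper bounds.* By Eq. (2), $D(n)\le p(n)+1$, where $p(n)$ counts integer partitions. The Hardy–Ramanujan formula $p(n)\cong e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ [16] gives the bound on $D(n)$, uniformly over all patterns.

For $g\le n/2$, the count $\mu_g$ is a sum of indicators, each depending on $g+k$ consecutive digits. Its variance is thus at most $2(g+k)t_g$. Also $t_g\le Bn(z/2)^g$. Put $g_*=\ln n/\ln(2/z)$. For $g\le g_*$ the variance bound gives

$$
H[\mu_g]\le\tfrac12\ln[n(z/2)^g]+O(\ln\ln n).
$$

The terms with $g>g_*$ total $O(1)$ by Eq. (15). Summing in Eq. (14) gives the upper bound on $H[d]$.

(ii) *Distinct products.* Appendix A constructs, for every large $L$, a separated set $G\subset\{1,\dots,L\}$ with at least $cL$ elements. Classify its subsets by their size and the sum of their elements. There are at most $L^4$ classes, so one class has at least $2^{cL}/L^4$ members. By Eq. (3), the products of $u_g$ over the members of this class are all different.

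Take $L=\lfloor\sqrt n\rfloor$. The members of the class have a common total length, at most $2n/3$ for large $n$. Completing each to a ring by the same long gap proves $\ln D(n)\ge c\sqrt n$.

(iii) *Independent prime degeneracies.* Consider the matrix of the exponents of ordinary primes in the numbers $u_g$, $g\in G$. If its rank is $r$, the exponents of some $r$ primes determine every subset product. Each of these exponents lies between $0$ and $L^2$, since $u_g\le2^g$. Thus $(L^2+1)^r\ge2^{cL}/L^4$. It follows that at least $cL/\ln L$ of the $u_g$ with $g\le L$ are multiplicatively independent.

(iv) *Lower bound on the relevance.* Let $J$ be any finite set for which the $u_g$, $g\in J$, are multiplicatively independent, and put $\Pi=\prod_gu_g^{\mu_g}$. Given the counts outside $J$, the value of $\Pi$ determines those inside. A Poisson variable of mean $t$ takes no value with probability above $t^{-1/2}$. Under $\nu$, each value of $\Pi$ therefore has probability at most $\prod_{g\in J}t_g^{-1/2}$.

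Relative entropy cannot increase under the map $\mu\mapsto\Pi$. Writing $\nu(\Pi)$ for the $\nu$-probability of the observed value, we get $H[\Pi]\ge-\mathbb E\ln\nu(\Pi)-\Delta$. Since $d$ and the indicator of $m=0$ determine $\Pi$,

$$
H[d]\ge\tfrac12\sum_{g\in J}\ln t_g-\Delta-\ln2.\tag{18}
$$

Take $J$ from step (iii) with $L=\lfloor\frac12\log_2n\rfloor$. Then $t_g\ge2^{-k}\sqrt n$ on $J$, and Eq. (17) follows.

The upper bound on $H[d]$ is attained, including its constant, by the pattern $00$. In this case Eq. (A1) gives $u_g=F_{g-2}$ for $g\ge2$, where the $F_j$ are Fibonacci numbers. By Carmichael's theorem [17], each $F_j$ with $j>12$ has a prime factor dividing none of $F_1,\dots,F_{j-1}$. We may therefore use $J=\{15\le g\le g_*\}$ in Eq. (18).

## VI. The most informative filter

We now let the pattern vary with $n$. An output has about $n2^{-k}$ gaps, spread over about $2^k$ lengths. The natural control parameter is the ratio

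$$
\lambda=n/4^k.
$$

### A. An upper bound for all patterns

Appendix C shows that a random word of length $2^{k+1}$ contains $w$ with probability at least $1/4$. For $g\ge k$, the middle $g-k$ digits of a word counted by $u_g$ avoid $w$. Dividing them into blocks gives

$$
t_g\le\lambda\,(3/4)^{\lfloor(g-k)/2^{k+1}\rfloor}.\tag{19}
$$

For $g<k$ we use $H[\mu_g]\le\ln(n+1)$. Since $\gamma$ is increasing, Eq. (14) yields

$$
H[d]\le k\ln(n+1)+2^{k+1}\sum_{j\ge0}\gamma\bigl((3/4)^j\lambda\bigr).
$$

For $k\le2\log_2n$, substitute $2^k=\sqrt{n/\lambda}$ and $\gamma(t)\le B\min(t^{1/4},t^{3/4})$. For larger $k$, the probability of any mark is at most $1/n$, so $H[d]\le H[y]\le2\ln2$. In both cases, with absolute constants,

$$
H[d]\le B\sqrt n\;2^{-\frac12\left|k-\frac12\log_2n\right|}+O(\ln^2n).\tag{20}
$$

Relevance of order $\sqrt n$ is therefore possible only within a bounded distance of the length $\frac12\log_2n$.

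### B. Patterns near the optimal length

Take $w=01^{k-2}0$, and let $n\to\infty$ with $\lambda$ in a compact subset of $(0,\infty)$. We claim that, uniformly in $\lambda$,

$$
\frac1{\sqrt\lambda}\int_0^\lambda e^{-t}\gamma(t)\frac{dt}t-o(1)
\le\frac{H[d]}{\sqrt n}\le
\frac1{\sqrt\lambda}\int_0^\lambda\gamma(t)\frac{dt}t+o(1).\tag{21}
$$

Fix a large integer $R$. Appendix D establishes two facts as $k\to\infty$. First, uniformly for $k^4\le g\le R2^k$,

$$
t_g=\lambda e^{-g/2^k}[1+o(1)].\tag{22}
$$

Second, this range contains a separated set $G$ that omits only $O(2^k/R)$ of the integers up to $R2^k$.

For the upper bound, insert Eqs. (15) and (22) into Eq. (14). The terms with $g<k^4$ contribute $o(2^k)$. By Eq. (19), those with $g>R2^k$ contribute $O(2^ke^{-cR})$. The remaining terms form a Riemann sum. Substituting $t=\lambda e^{-g/2^k}$ and letting $R\to\infty$ gives the right-hand side of Eq. (21).

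For the lower bound, suppose that we know $d$, $m$, the counts $\mu_g$ for $g\notin G$, and the numbers $\lfloor\mu_g/2\rfloor$ for $g\in G$. If $m=0$, then $\mu=0$. Otherwise Eq. (4) reveals the sum of $\epsilon_g$ over those $g\in G$ for which $\mu_g$ is odd. Since $G$ is separated, this determines all the parities, and so all of $\mu$. Therefore

$$
H[\mu]\le H[d]+\ln(n+1)+\sum_{g\notin G}H[\mu_g]+\sum_{g\in G}H\bigl[\lfloor\mu_g/2\rfloor\bigr].
$$

By Eq. (16), $H[\mu]\ge\sum_gH[\mu_g]-\Delta$. Combining the two inequalities,

$$
H[d]\ge\sum_{g\in G}H\bigl[\mu_g\,\big|\,\lfloor\mu_g/2\rfloor\bigr]-\Delta-\ln(n+1).\tag{23}
$$

Let $a=P_g(0)$ and $b=P_g(1)$. Keeping only the event $\lfloor\mu_g/2\rfloor=0$, we bound each conditional entropy from below by

$$
(a+b)\ln(a+b)-a\ln a-b\ln b.
$$

This expression is uniformly continuous in $(a,b)$. At the Poisson values $a=e^{-t}$, $b=te^{-t}$ it equals $e^{-t}\gamma(t)$.

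By Eq. (16) and Pinsker's inequality [15], the total variation distance between $P_g$ and $\nu_g$ exceeds $1/k$ for at most $k^2\Delta/2=O(k^3)$ values of $g$. Every other term in Eq. (23) is at least $e^{-t_g}\gamma(t_g)-o(1)$. Using Eq. (22), we find

$$
\frac{H[d]}{2^k}\ge\int_{\lambda e^{-R}}^\lambda e^{-t}\gamma(t)\frac{dt}t-O(1/R)-o(1).
$$

Letting $R\to\infty$ completes the proof of Eq. (21).

It remains to choose $k$. For $t\le1$ we have $e^{-t}\gamma(t)/t\ge(1-t)(1-\ln t)$. For $\lambda\le1$, the main term on the left of Eq. (21) is therefore at least

$$
\phi(\lambda)=\sqrt\lambda\left[2-\tfrac34\lambda-\left(1-\tfrac12\lambda\right)\ln\lambda\right].
$$

The function $\sqrt\lambda\,\phi'(\lambda)=(\frac12-\frac34\lambda)\ln(1/\lambda)-\frac58\lambda$ decreases on $(0,2/3]$. Hence the minimum of $\phi$ on $[1/6,2/3]$ is at an endpoint, and both endpoint values exceed $1.43$.

For every large $n$, some $k$ puts $n/4^k$ in this interval. For that $k$, $H[d]\ge1.4\sqrt n$. Equation (20) then locates every maximizer, both among all patterns and within the family $01^{k-2}0$. Finally, $H[d]\le\ln D(n)\le\pi\sqrt{2n/3}$ for every pattern. This proves Eq. (1).

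## VII. Discussion and conclusions

The degeneracy of an output depends on how many gaps of each length it has, and not on their order. A short pattern produces many gaps but few different lengths, so its relevance grows at most as $\ln^2n$. A very long pattern produces too few gaps. The optimum occurs when the number of gaps is comparable to the number of available lengths, that is, when $4^k$ is of order $n$. A fourfold increase of the input adds only about one digit to the best pattern, which explains why short patterns prevail at $n=36$.

For a fixed regular pattern, the single function $\psi$ of Eq. (5) determines the moments, the cumulative distribution, the resolution and the sampling exponent. The complete distribution has a curved logarithmic profile. A random data set probes a narrow part of this profile and sees its local slope as a power law.

Our results are asymptotic, and we have not located the size at which $0110$ first overtakes $010$. We have also not determined the leading coefficient in Eq. (1), removed the factor $\ln\ln n$ from Eq. (17) for general patterns, or proved that $\ln D(n)\cong\pi\sqrt{2n/3}$, as the data of Ref. [1] suggest. These last three questions call for stronger control of multiplicative relations among the prime degeneracies.

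## Appendix A: Prime degeneracies of a fixed pattern

### 1. Derivation of Eq. (3)

Let $c_w(x)$ be the sum of $x^j$ over those $0\le j<k$ for which the prefix and suffix of $w$ of length $k-j$ agree. The generating function of first returns is [6]

$$
\sum_gu_gx^g=1-\frac{1-2x}{Q(x)},\qquad Q(x)=x^k+(1-2x)c_w(x).\tag{A1}
$$

By exchanging the two digits we may assume that $w$ begins with $0$.

The patterns $01^{k-1}$ and $0^{k-1}1$, with $k\ge3$, have $Q=(1-x)(1-x-\dots-x^{k-1})$. The second factor has a simple zero in $(1/2,1)$. By the triangle inequality all other zeros of $Q$ have larger modulus. This gives Eq. (3) for these patterns.

For the other regular patterns, read a text digit by digit. Record as its state the length of its longest suffix that is a proper prefix of $w$. Let $T$ be the transition matrix on the states $0,\dots,k-1$, with the transition that completes $w$ removed. Then $u_g=(T^{g-1})_{b,k-1}$, where $b$ is the state after an occurrence.

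State $0$ has a loop and leads to every state. It can also be reached from every state without completing $w$, by appending one of the following words:

(i) $1^k$, if $w$ ends in $0$;

(ii) $0^k1^k$, if $w$ ends in $1$ and is not of the form $0^a1^{k-a}$;

(iii) $0^k101^k$, if $w=0^a1^{k-a}$ with $2\le a\le k-2$.

Thus $T$ is primitive, and the Perron–Frobenius theorem gives Eq. (3). All row sums are $2$ except the last, which is $1$, so $1<z<2$. In every case $z$ is an algebraic integer between $1$ and $2$, and is therefore irrational.

For $010$, $(1+x)Q=1-x-x^2-x^4$, and $u_g=u_{g-1}+u_{g-2}+u_{g-4}$ for $g\ge5$. Induction gives $u_g\le z^g$, so $\xi_+=\ln z$.

### 2. Separated sets

The numbers $\delta_g=u_g/(Cz^g)-1$ decay exponentially. They are not eventually zero, because $z$ is irrational. By Eq. (A1), from some $g_0$ on they obey a linear recurrence of some order $h$, with constant coefficients, the first and last of which are nonzero. Enlarge $g_0$ so that $|\delta_g|\le1/10$ for $g\ge g_0$.

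Put $E_g=\max_{0\le j<h}|\delta_{g+j}|>0$. The recurrence can be run backwards, so $E_{g+1}\ge\kappa E_g$ for some fixed $\kappa\in(0,1)$. Hence, as it decays to zero, $E_g$ cannot jump over an interval $[\kappa a,a)$.

Take $a_i=E_{g_0}(\kappa/3)^i$. Since $E_{L-h}\le Be^{-cL}$, at least a constant times $L$ of the intervals $[\kappa a_i,a_i)$ contain some $|\delta_g|$ with $g_0\le g\le L$. Choose one such $g$ for each interval. Successive chosen values of $|\delta_g|$ differ by a factor above $3$. The corresponding values of $|\epsilon_g|=|\ln(1+\delta_g)|$ differ by a factor above $2$, so the chosen set is separated.

## Appendix B: Moments and the local limit

Let $U(q,x)=\sum_{g:\,u_g>0}u_g^qx^g$, which is jointly analytic for $|x|<z^{-\mathrm{Re}\,q}$. A nonzero output is specified by the gap covering site $1$, the position of that site within it, and the ordered list of the other gaps. Thus

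$$
\sum_nZ_n(q)x^n=\frac{x\,\partial_xU(q,x)}{1-U(q,x)}.\tag{B1}
$$

Fix a real $q_0$ and put $x_*=e^{-\psi(q_0)}$. Suppose that $U(q_0+it,x)=1$ with $t$ real and $|x|\le x_*$. Equality in the triangle inequality forces $x=x_*e^{i\theta}$, and $t\ln u_g+g\theta\in2\pi\mathbb Z$ whenever $u_g>0$. For large $g$, second differences give

$$
t\ln(u_{g+1}u_{g-1}/u_g^2)\in2\pi\mathbb Z.
$$

The logarithm tends to zero. If $t\ne0$, it must eventually vanish, which would make $z$ rational. Hence $t=0$, and first differences give $x=x_*$. This zero of $1-U$ is simple, since $\partial_xU(q_0,x_*)>0$.

For complex $q$ near $q_0$, Eq. (B1) therefore has a single pole in a disc of radius slightly above $x_*$. Its principal part is $1/(1-xe^{\psi(q)})$. Cauchy's formula gives Eq. (7), uniformly in that neighborhood. Likewise, for $0<\eta<t_{\max}$, compactness gives a pole-free disc of radius above $x_*$ when $\eta\le|t|\le t_{\max}$. In this range $Z_n(q+it)/Z_n(q)$ is exponentially small, uniformly for real $q$ sufficiently close to $q_0$.

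Let real $q\to q_0$ as $n\to\infty$. For the rest of this Appendix, give each nonzero output the probability $d(y)^q/Z_n(q)$. The variable $X=\ln d-n\psi'(q)$ has characteristic function

$$
\chi_n(t)=e^{-itn\psi'(q)}Z_n(q+it)/Z_n(q).
$$

Expanding Eq. (7), we get $\chi_n(t/\sqrt n)\to e^{-\psi''(q_0)t^2/2}$. At $q=0$ this proves Eq. (10). The expansion also gives $|\chi_n(t)|\le2e^{-cnt^2}$ for $|t|\le\eta$, if $\eta$ is small.

Let $\varphi$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence give

$$
\sqrt{2\pi n\psi''(q)}\;\mathbb E\varphi(X)\to\int\varphi(t)\,dt,
\qquad\sup_b|\mathbb E\varphi(X-b)|=O(n^{-1/2}).\tag{B2}
$$

The indicator of a bounded interval lies between two such functions whose integrals differ arbitrarily little [18]. Both statements in Eq. (B2) therefore hold for indicators of intervals.

Now take $\varphi(t)=f(t)e^{-qt}$. On a bounded interval, approximate it by step functions. Outside that interval, sum the uniform bound over unit intervals, using $|\varphi(t)|\le Be^{-c|t|}$. This proves the first statement of Eq. (B2) for $\varphi$, also when $f$ varies as allowed in Sec. III. Equation (8) follows from

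$$
\sum_{y\ne0}f(X)=Z_n(q)e^{-nq\psi'(q)}\,\mathbb E\bigl[f(X)e^{-qX}\bigr].
$$

## Appendix C: Comparison with Poisson gap counts

Let $n\ge2k$. Occurrences of $w$ at distance $j$, with $1\le j<k$, have joint probability at most $2^{-k-j}$. Nonoverlapping occurrences are independent. Hence

$$
\mathrm{Var}\,m\le\tau\Bigl(1+2\sum_{j\ge1}2^{-j}\Bigr)=3\tau.\tag{C1}
$$

The same calculation applies to the number $Y$ of occurrences starting at the first $2^k$ sites of a random word of length $2^{k+1}$. It gives $\mathbb EY=1$ and $\mathbb EY^2\le4$. By the Cauchy–Schwarz inequality, $Y>0$ with probability at least $1/4$, as used in Eq. (19).

For $m\ge1$, there are $n(m-1)!/\prod_g\mu_g!$ outputs with given gap counts [1]. To see this, choose the site of a distinguished mark, order the gaps, and divide by $m$. For counts with $\sum_gg\mu_g=n$, Eq. (2) gives

$$
P(\mu)=n(m-1)!\prod_g\frac{(t_g/\tau)^{\mu_g}}{\mu_g!},\qquad
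\nu(\mu)=e^{-\tau}\prod_g\frac{t_g^{\mu_g}}{\mu_g!}.
$$

Thus $P(\mu)/\nu(\mu)\le n\,m!\,e^\tau\tau^{-m}$. Use $\ln m!\le m\ln m-m+\frac12\ln m+1$ and $\ln(m/\tau)\le m/\tau-1$ to obtain

$$
\ln\frac{P(\mu)}{\nu(\mu)}\le\frac32\ln n+1+\frac{(m-\tau)^2}\tau.
$$

This also holds for $m=0$, because $P(0)/\nu(0)\le e^\tau$. Averaging and using Eq. (C1) proves Eq. (16).

## Appendix D: Prime degeneracies of long patterns

### 1. The dominant root

For $w=01^{k-2}0$, put $K=k-1$. Then $c_w=1+x^K$ and

$$
Q(x)=1-2x+x^K(1-x).
$$

Throughout, $K$ is large. By Rouché's theorem, $Q$ has exactly one zero $x_0=1/z$ in $|x|\le2^{-1/2}$. The equation $2x_0-1=x_0^K(1-x_0)$ first gives $2x_0-1=O(2^{-K/2})$. Substituting this back gives $2x_0-1\cong2^{-k}$.

Every other zero $\zeta$ satisfies

$$
|\zeta|^{2K}=\frac{|2\zeta-1|^2}{|1-\zeta|^2}=2+\frac{2|\zeta|^2-1}{|1-\zeta|^2}>2.\tag{D1}
$$

Hence $|2\zeta-1|\ge|\zeta|>1$. Also $|1-\zeta|\ge2/K$, since otherwise $|\zeta^K(1-\zeta)|\le2e^2/K<1$.

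At any zero of $Q$, direct differentiation gives

$$
\frac1{a_\zeta}\equiv\frac{\zeta Q'(\zeta)}{1-2\zeta}=\frac\zeta{(2\zeta-1)(1-\zeta)}-K.\tag{D2}
$$

For $\zeta\ne x_0$, the modulus of this expression lies between $K/2$ and $3K/2$. All zeros are therefore simple, and partial fractions in Eq. (A1) give $u_g=\sum_\zeta a_\zeta\zeta^{-g}$. The term from $x_0$ is $Cz^g$, with $C\cong2^{-k}$. The other terms total at most $2$ in absolute value. Since $z/2=1-2^{-k}[1+o(1)]$, Eq. (22) follows.

### 2. The leading correction

Near $x=-1$, write $x=-e^v$ and

$$
F(v)=\ln\frac{1+2e^v}{1+e^v},\qquad F(0)=\ln\frac32,\qquad F''(0)=-\frac1{36}.
$$

The equation $Q=0$ becomes $v-F(v)/K=i\pi j/K$, with integer $j\equiv k\pmod2$. The map $v\mapsto v-F(v)/K$ is injective on $|v|\le1$. Its inverse $V$ is analytic on the disc of radius $1/2$, is real on the real axis, and tends uniformly to the identity. The zeros near $-1$ are thus

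$$
\zeta_j=-e^{V(i\pi j/K)},\qquad K\ln|\zeta_j|=W(\pi j/K),\qquad W(t)=\mathrm{Re}\,F(V(it)).
$$

The function $W$ is even. The derivatives of $F\circ V$ converge to those of $F$, so $W''\ge1/40$ on a fixed interval $|t|\le\eta$. Among the zeros with $|\pi j/K|\le\eta$, the smallest modulus therefore occurs at $j=0$ for even $k$ and at $j=\pm1$ for odd $k$. Call this modulus $1/\rho$. It satisfies $\rho^{-K}\to3/2$. For the other $j$ in this range, $\ln|\zeta_j|$ is larger by at least $c/K^3$.

The remaining zeros stay a fixed distance from $-1$. If such a zero $\zeta\ne x_0$ has $|\zeta|^K\le2$, then $|\zeta|\to1$ and $|1-\zeta|^2\le4-c$. Equation (D1) then gives $|\zeta|^{2K}\ge9/4+c$. So $\ln|\zeta|$ exceeds $\ln(1/\rho)$ by at least $c/K$ for all these zeros.

The coefficients $|a_\zeta|$ with $\zeta\ne x_0$ differ by at most a factor of $3$. Consequently

$$
|u_g-Cz^g|=A\rho^g\bigl[\,|\cos(\theta g+\beta)|+O(Ke^{-cg/K^3})\bigr],
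$$

with $A>0$ independent of $g$. For even $k$, $\theta=\beta=0$. For odd $k$, $\theta=\mathrm{Im}\,V(i\pi/K)\cong\pi/K$. Uniformly for $g\ge k^4$, the correction is negligible compared with $Cz^g$, and so

$$
|\epsilon_g|=\frac AC\left(\frac\rho z\right)^g\bigl[\,|\cos(\theta g+\beta)|+o(1)\bigr],\qquad\frac\rho z\to\frac12.\tag{D3}
$$

### 3. A separated set of nearly full density

For fixed $R$, let $G$ consist of the integers $g$ satisfying

$$
k^4\le g\le R2^k,\qquad R^2\nmid g,\qquad|\cos(\theta g+\beta)|\ge R^{-2}.
$$

The last condition removes nothing for even $k$. For odd $k$ it removes $O(R^{-2}/\theta+1)$ integers from each interval of length $\pi/\theta$. For large $k$, the set $G$ therefore omits $O(2^k/R)$ of the integers up to $R2^k$.

If both $g$ and $g+j$ belong to $G$, with $j\ge1$, Eq. (D3) gives, uniformly,

$$
\frac{|\epsilon_{g+j}|}{|\epsilon_g|}\le[1+o(1)]\left(\frac\rho z\right)^j(1+R^2j\theta).
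$$

Summed over all $j\ge1$, the right-hand side tends to $1$. But at least one $j\le R^2$ is absent, because $G$ contains no multiple of $R^2$. Hence, for large $k$,

$$
\sum_{g'\in G,\ g'>g}|\epsilon_{g'}|\le\bigl[1-2^{-R^2}+o(1)\bigr]|\epsilon_g|<|\epsilon_g|.
$$

Thus $G$ is separated, as required in Sec. VI.
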